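\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}{Definition}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\rho^{\otimes n}}
\newcommand{\su}{\overline{s}}
\newcommand{\sd}{\underline{s}}
\newcommand{\lst}{\le_{\mathrm{st}}}

\begin{document}
\title{Validity and Failure of the Generalized Quantum Stein's Lemma for Infinite-Dimensional Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized quantum Stein's lemma concerns a test between $n$ copies of a state and a convex set of possibly correlated alternatives. It identifies the optimal type II error exponent, at every type I error $\eps$, with the regularized relative entropy. In infinite dimensions the lemma is known when some alternative has finite relative entropy from the null state, and the remaining case has been open. This paper shows that the lemma is false there, even under all the axioms of Brand\~ao and Plenio, and determines when it can be guaranteed. Let $h(t)$ be the hockey-stick divergence at level $e^t$ from the null state to the one-copy alternatives. The lemma holds for every family that satisfies the axioms and has these one-copy alternatives if and only if $h$ is integrable or $th(t)\to\infty$. Failure occurs in the resource theory of asymmetry of one oscillator, where the exponent can equal $c/\ln(1/\eps)$ and no second law holds. For any family closed under tensor products, the upper exponent is shown either to be independent of $\eps$ or to grow at least as $1/(1-\eps)$, and this order is sharp.
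\end{abstract}

\section{Introduction}

The quantum relative entropy owes much of its importance to Stein's lemma \cite{HP,ON}, which identifies it with the optimal decay rate of the type II error in a test between two independent and identically distributed (i.i.d.) states. The rate does not depend on the allowed type I error. This property is called the strong converse.

Many problems call for a composite alternative, such as the set of all separable states or of all symmetric states. Brand\~ao and Plenio \cite{BP} proposed that, under five axioms on the alternatives, the optimal rate is the regularized relative entropy. A gap in their argument was found in \cite{gap}, and the statement was then proved in finite dimensions by Hayashi and Yamasaki \cite{HY} and by Lami \cite{Lami}. This generalized quantum Stein's lemma (GQSL) yields a second law for resource theories: one quantity governs the asymptotic conversion of states \cite{BG,HY}.

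Infinite-dimensional systems were treated only recently. Bergh, Gao and Rahaman \cite{BGR} considered alternatives given by subalgebras. Gao \cite{Gao} proved the GQSL on every von Neumann algebra, provided that some one-copy alternative has finite relative entropy from the null state. In finite dimensions this condition follows from the axiom that a faithful alternative exists. In infinite dimensions it does not, and \cite[Sec.~4]{Gao} explicitly leaves out the families with no such reference state.

The reference state is used to control the rare events on which a good alternative performs badly. Without it the regularized relative entropy is infinite, and the GQSL predicts an infinite exponent. For an i.i.d.\ alternative the prediction is correct, since the log-likelihood ratio is a sum of terms with infinite mean. A correlated alternative, however, can replace this sum by its largest term. When the tail of one term has order $1/t$, the largest of $n$ terms has order $n$ and does not concentrate.

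This paper settles the remaining case on separable Hilbert spaces. We show that the axioms of \cite{BP} do not imply the GQSL, and we give a necessary and sufficient condition on the one-copy problem under which they do. The GQSL already fails for pure states of an oscillator tested against time-invariant states. We also prove a dichotomy that takes the place of the strong converse and needs no reference state.

Section II fixes the notation and recalls the GQSL. Section III presents the dichotomy, whose proof is in the Appendix. Section IV reviews the finite-entropy theorem, proves the exact criterion, and applies it to resource theories. Section V contains closing remarks.

\section{Preliminaries}

\subsection{Composite hypothesis testing}

Hilbert spaces are separable and logarithms are natural. A state is a density operator, and a test is an operator $0\le T\le I$. A \emph{family} $\F=(\F_n)_{n\ge1}$ consists of nonempty sets $\F_n$ of states on $\mathcal{H}^{\otimes n}$. Write
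\[
B_n(T):=\sup_{\sigma\in\F_n}\Tr\sigma T .
\]
For a state $\rho$ on $\mathcal H$ and $0<\eps<1$, let
\[
D_H^\eps(\rn\|\F_n):=-\ln\inf\{B_n(T):\Tr\rn T\ge1-\eps\}\in[0,\infty].
\]
The lower and upper Stein exponents are
\[
\sd(\eps):=\liminf_{n\to\infty}\frac1nD_H^\eps(\rn\|\F_n),\qquad
\su(\eps):=\limsup_{n\to\infty}\frac1nD_H^\eps(\rn\|\F_n).
\]

\begin{Def}[\cite{BP}]
A family is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item[(A1)] Each $\F_n$ is convex and closed in trace norm.
\item[(A2)] If $\sigma\in\F_n$ and $\omega\in\F_m$, then $\sigma\otimes\omega\in\F_{n+m}$.
\item[(A3)] Tracing out one system maps $\F_{n+1}$ into $\F_n$.
\item[(A4)] Each $\F_n$ is invariant under permutations of the systems.
\item[(A5)] $\F_1$ contains a faithful state.
\end{enumerate}
\end{Def}

Let $D(\rho\|\sigma)$ be the relative entropy, and let $D(\rn\|\F_n)$ be the infimum of $D(\rn\|\sigma)$ over $\sigma\in\F_n$. For an admissible family, subadditivity gives the limit
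\[
D^\infty(\rho\|\F):=\lim_{n\to\infty}\frac1nD(\rn\|\F_n).
\]
Data processing and (A3) give $D(\rn\|\F_n)\ge D(\rho\|\F_1)$. Hence $D^\infty(\rho\|\F)$ is infinite exactly when $D(\rho\|\F_1)$ is. We say that \emph{the GQSL holds for $(\rho,\F)$} if
\begin{equation}
\sd(\eps)=\su(\eps)=D^\infty(\rho\|\F)\qquad\text{for all }0<\eps<1, \label{eq:gqsl}
\end{equation}
where the value $+\infty$ is allowed.

\subsection{The hockey-stick profile}

The hockey-stick divergence at level $e^t$ is $\Tr(\rho-e^t\sigma)_+=\max_T\Tr(\rho-e^t\sigma)T$. For convex $\F_n$, Sion's minimax theorem gives (see \cite[Sec.~3.3]{Gao})
\begin{equation}
h_n(t):=\inf_{\sigma\in\F_n}\Tr(\rn-e^t\sigma)_+=\max_{0\le T\le I}\{\Tr\rn T-e^tB_n(T)\}. \label{eq:h}
\end{equation}
The function $h_n$ is nonincreasing with values in $[0,1]$. Every maximizer $T$ in (\ref{eq:h}) satisfies
\begin{equation}
\Tr\rn T\ge h_n(t),\qquad B_n(T)\le e^{-t}\Tr\rn T\le e^{-t}. \label{eq:T}
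\end{equation}
We call $h:=h_1$ the \emph{profile} of $(\rho,\F_1)$, and define its tail constants
\[
c_-:=\liminf_{t\to\infty}th(t),\qquad c_+:=\limsup_{t\to\infty}th(t).
\]

Frenkel's integral formula \cite{Frenkel}, extended to infinite dimensions in \cite{Jencova}, implies that for all states $\rho$ and $\sigma$,
\begin{equation}
\int_0^\infty\Tr(\rho-e^t\sigma)_+\,dt\le D(\rho\|\sigma)\le1+\int_0^\infty\Tr(\rho-e^t\sigma)_+\,dt ; \label{eq:frenkel}
\end{equation}
see \cite[Sec.~2.2]{Gao}.

\begin{lem}\label{lem:int}
If $\F_1$ is closed and convex, then $D(\rho\|\F_1)<\infty$ if and only if $\int_0^\infty h(t)\,dt<\infty$.
\end{lem}
\begin{proof}
By (\ref{eq:frenkel}), $\int_0^\infty h\le D(\rho\|\F_1)$. For the converse, choose $\sigma_j\in\F_1$ with $\Tr(\rho-e^j\sigma_j)_+\le h(j)+2^{-j}$, and put $\sigma=\sum_{j\ge1}2^{-j}\sigma_j\in\F_1$. Since $e^{2j}\sigma\ge e^j\sigma_j$, we have $\Tr(\rho-e^t\sigma)_+\le h(j)+2^{-j}$ for $t\ge2j$. Thus $D(\rho\|\sigma)$ is finite when $h$ is integrable.
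\end{proof}

\subsection{Smoothing}

For Hilbert--Schmidt operators write $\langle\xi,\eta\rangle=\Tr\xi^*\eta$, with norm $\|\cdot\|_2$. The next lemma is a form of the Datta--Renner lemma \cite{DR}, with the sharper overlap bound of \cite{RLD}. We give a proof that is valid in any dimension.

\begin{lem}\label{lem:smooth}
Suppose $\Tr(\rho-e^t\sigma)_+\le\delta<1$. Then there is $\eta$ with
\[
\|\eta\|_2=1,\qquad |\langle\sqrt\rho,\eta\rangle|^2\ge1-\delta,\qquad \eta\eta^*\le\frac{e^t}{(1-\sqrt\delta)^2}\,\sigma .
\]
\end{lem}
\begin{proof}
Let $A=e^t\sigma$ and $Q=(\rho-A)_+$, so that $\rho\le A+Q$. Apply Douglas's factorization lemma \cite{Douglas} to the row operator $(\sqrt A,\sqrt Q)$. It gives contractions $C_1,C_2$ with $\sqrt\rho=\sqrt A\,C_1+\sqrt Q\,C_2$. Put $W=\sqrt A\,C_1$. Then $WW^*\le A$ and $\|\sqrt\rho-W\|_2\le\sqrt\delta$. Hence $\|W\|_2\ge1-\sqrt\delta$, and the unit vector $\sqrt\rho$ is within distance $\sqrt\delta$ of the line through $W$. Take $\eta=W/\|W\|_2$.
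\end{proof}

The following standard estimate turns such an approximation into a converse bound.

\begin{lem}\label{lem:conv}
Let $\|\xi\|_2=\|\eta\|_2=1$, $\xi\xi^*=\rn$, and $\eta\eta^*\le\lambda\sigma$ for some $\sigma\in\F_n$. If $|\langle\xi,\eta\rangle|^2\ge\gamma>\eps$, then
\[
D_H^\eps(\rn\|\F_n)\le\ln\lambda-2\ln(\sqrt\gamma-\sqrt\eps).
\]
\end{lem}
\begin{proof}
If $T$ is a test with $\Tr\rn T\ge1-\eps$, then
\[
\sqrt\gamma\le|\langle\xi,T\eta\rangle|+|\langle(I-T)\xi,\eta\rangle|\le\sqrt{\lambda\Tr\sigma T}+\sqrt\eps. \qedhere
\]
\end{proof}

\section{The Stein Exponent Without a Reference State}

\subsection{A dichotomy for the upper exponent}

The strong converse says that the exponent is a constant function of $\eps$. The next theorem shows that, under (A2) alone, this can fail for $\su$ only by a large margin.

\begin{thm}\label{thm:dich}
Let $\F$ satisfy (A2), and let $\rho$ be any state. Then at least one of the following holds.
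\begin{enumerate}
\item The function $\su$ is constant on $(0,1)$, possibly equal to $+\infty$.
\item There is $c>0$ such that $\su(\eps)\ge c/(1-\eps)$ for all $\eps$ sufficiently close to $1$.
\end{enumerate}
\end{thm}

The proof occupies Appendix \ref{app}. It regards $\su$ as the quantile function of a random variable $Y$ with values in $[0,\infty]$, and has four steps.
\begin{enumerate}
\item The hockey-stick divergence of a pair of states is compared with the tail of a classical log-likelihood ratio (Lemma \ref{lem:spec}).
\item For each $n$, one alternative is found that is nearly optimal at all rates at once (Lemma \ref{lem:mix}).
\item Products of two such alternatives show that $Y$ is stochastically smaller than the average of two independent copies of itself (Lemma \ref{lem:dom}).
\item A random variable with this property is constant or has a tail of order at least $1/t$ (Lemma \ref{lem:tail}).
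\end{enumerate}
The use of mixtures and tensor products to improve an alternative goes back to \cite{HY} and also appears in \cite{Gao}. Those arguments compare means, which may be infinite here, so we compare whole distributions.

\subsection{Discussion}

Theorem \ref{thm:dich} gives an operational condition for the strong converse. If $\su$ is bounded, or merely $\liminf_{\eps\to1}(1-\eps)\su(\eps)=0$, then $\su$ is constant. This applies also in finite dimensions when no faithful alternative exists.

The order $1/(1-\eps)$ cannot be improved. Section IV gives admissible families with $\su(\eps)=c/\ln(1/\eps)$, which is asymptotic to $c/(1-\eps)$. The theorem also cannot be extended to assert that $\sd=\su$, since Section IV gives examples with $\sd\equiv0$ and $\su\equiv\infty$.

Assumption (A2) is needed. Let $\rho$ be a fair classical bit, and let $\F_n$ consist of the single distribution
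\[
\sigma_n(x)=2^{-n}e^{-n}\ \text{ if }x_1=0,\qquad \sigma_n(x)=2^{-n}(2-e^{-n})\ \text{ if }x_1=1 .
\]
Then $\su(\eps)=0$ for $\eps<1/2$ and $\su(\eps)=1$ for $\eps>1/2$.

\section{The Range of Validity of the Generalized Stein's Lemma}

\subsection{Review of the finite-entropy case}

We use the following result, stated here for Hilbert spaces.

\begin{thm}[{\cite[Thm.~1.2]{Gao}}]\label{thm:gao}
Let each $\F_n$ be convex, let (A2) hold, and suppose that $D(\rho\|\tau)<\infty$ for some $\tau\in\F_1$. Then $D^\infty(\rho\|\F)$ is finite and (\ref{eq:gqsl}) holds.
\end{thm}

By Lemma \ref{lem:int}, this covers the admissible families whose profile is integrable. For all other admissible families, (\ref{eq:gqsl}) asserts that $\sd\equiv\infty$.

\subsection{An exact criterion}

Fix a closed convex set $\F_1$ that contains a faithful state. An \emph{extension} of $\F_1$ is an admissible family whose first member is $\F_1$. Define
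\[
\F_n^{\max}:=\{\sigma:\text{every one-system marginal of }\sigma\text{ lies in }\F_1\}.
\]
This family satisfies (A1)--(A5), so it is an extension. By (A3) and (A4), it contains every other extension.

\begin{thm}\label{thm:main}
Let $\rho$ be any state, and let $h$ be the profile of $(\rho,\F_1)$.
\begin{enumerate}
\item For every extension of $\F_1$ and every $0<\eps<1$,
\begin{equation}
\sd(\eps)\ge\frac{c_-}{\ln(1/\eps)},\qquad \su(\eps)\ge\frac{c_+}{\ln(1/\eps)}. \label{eq:frechet}
\end{equation}
\item For $\F^{\max}$, both inequalities are equalities.
\item The GQSL holds for $(\rho,\F)$ for every extension $\F$ of $\F_1$ if and only if
\begin{equation}
\int_0^\infty h(t)\,dt<\infty\qquad\text{or}\qquad\lim_{t\to\infty}th(t)=\infty. \label{eq:crit}
\end{equation}
If neither condition holds, then (\ref{eq:gqsl}) fails for $\F^{\max}$ at every $\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
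Put $a=\ln(1/\eps)$. Since $h$ is monotone, for each $r>0$ we have
\begin{equation}
\liminf_{n\to\infty}nh(nr)=\frac{c_-}{r},\qquad\limsup_{n\to\infty}nh(nr)=\frac{c_+}{r}. \label{eq:sample}
\end{equation}

1) Let $T$ be a one-copy maximizer in (\ref{eq:h}) at $t=nr$. Apply it to each system, and accept the null hypothesis if at least one system passes. This is the test
\[
T^{(n)}=I-(I-T)^{\otimes n}\le\sum_{i=1}^nT_i ,
\]
where $T_i$ denotes $T$ acting on system $i$. The inequality holds because the $T_i$ commute. The marginals of every alternative lie in $\F_1$, so (\ref{eq:T}) gives
\[
B_n(T^{(n)})\le ne^{-nr},\qquad \Tr\rn(I-T^{(n)})\le(1-h(nr))^n\le e^{-nh(nr)} .
\]
Therefore $D_H^\eps(\rn\|\F_n)\ge nr-\ln n$ whenever $nh(nr)\ge a$. By (\ref{eq:sample}), this condition holds for all large $n$ if $r<c_-/a$, and for infinitely many $n$ if $r<c_+/a$. This proves (\ref{eq:frechet}).

2) Fix $r>0$ and $0<b<a$. Suppose that $n>b$ and $nh(nr)<b$, and put $\delta=b/n$. Choose $\sigma\in\F_1$ with $\Tr(\rho-e^{nr}\sigma)_+\le\delta$. Let $\eta$ be given by Lemma \ref{lem:smooth}, and set
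\[
\lambda=\frac{e^{nr}}{(1-\sqrt\delta)^2}>1,\qquad\rho'=\eta\eta^*,\qquad\omega=\frac{\lambda\sigma-\rho'}{\lambda-1}.
\]
Both $\rho'$ and $\omega$ are states. Define
\begin{equation}
\sigma_n:=\lambda^{-1}\rho'^{\otimes n}+(1-\lambda^{-1})\,\omega^{\otimes n}. \label{eq:flag}
\end{equation}
Every one-system marginal of $\sigma_n$ equals $\sigma$, so $\sigma_n\in\F_n^{\max}$. Moreover,
\[
\rho'^{\otimes n}\le\lambda\sigma_n,\qquad
|\langle\sqrt\rho^{\,\otimes n},\eta^{\otimes n}\rangle|^2\ge(1-b/n)^n .
\]
The last quantity tends to $e^{-b}>\eps$. For large such $n$, Lemma \ref{lem:conv} gives
\[
D_H^\eps(\rn\|\F_n^{\max})\le nr+O(1).
\]
If $r>c_+/a$, then by (\ref{eq:sample}) some $b<a$ satisfies $nh(nr)<b$ for all large $n$, and hence $\su(\eps)\le r$. If $r>c_-/a$, then some $b<a$ satisfies it for infinitely many $n$, and hence $\sd(\eps)\le r$.

3) If $h$ is integrable, Lemma \ref{lem:int} and Theorem \ref{thm:gao} give (\ref{eq:gqsl}). Suppose that $h$ is not integrable. Then $D^\infty(\rho\|\F)=\infty$ for every extension. If $c_-=\infty$, part 1) gives $\sd\equiv\infty$, so (\ref{eq:gqsl}) holds. If $c_-<\infty$, part 2) shows that $\sd(\eps)$ is finite for $\F^{\max}$ at every $\eps$.
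\end{proof}

Theorem \ref{thm:main} adds to Theorem \ref{thm:gao} in three ways.
\begin{itemize}
\item It proves the GQSL for a new class of states, those with $th(t)\to\infty$. This class includes the example $p_k\propto k^{-2}$, $\tau_k\propto e^{-k^2}$ that is given in \cite[Sec.~4]{Gao} as lying outside Theorem \ref{thm:gao}. For $\F_1=\{\tau\}$ its profile has order $t^{-1/2}$.

\item It shows that the axioms guarantee the GQSL in no further case, even classically. On $\{1,2,\dots\}$ take $p_k=1/(k(k+1))$ and $\F_1=\{\tau\}$ with $\tau_k=(e-1)e^{-k}$. Only indices $k>t$ contribute to $h(t)=\sum_k(p_k-e^t\tau_k)_+$, so $h(t)\le1/t$. The indices $k>(1+\theta)t$ give $c_-\ge1/(1+\theta)$ for each $\theta>0$. Thus the exponent of $p^{\otimes n}$ against all couplings of $n$ copies of $\tau$ is exactly $1/\ln(1/\eps)$. Dephasing shows that it makes no difference whether tests and alternatives are required to be diagonal.

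\item It gives the exact worst-case exponents by a one-copy formula. When $0<c_-=c_+<\infty$, the exponent is the quantile function of a Fr\'echet law, the limit law of a rescaled maximum. The reason is visible in (\ref{eq:flag}), where the factor $\lambda$ is paid once for all $n$ systems.
\end{itemize}

The states that violate (\ref{eq:crit}) are topologically typical.

\begin{cor}\label{cor:generic}
Suppose that $D(\omega\|\F_1)=\infty$ for at least one state $\omega$. Then $c_-=0$ and $c_+=\infty$ for all $\rho$ in a dense $G_\delta$ set of states. For these states, $\F^{\max}$ has $\sd\equiv0$ and $\su\equiv\infty$.
\end{cor}
\begin{proof}
Write $h_\rho$ for the profile. By (\ref{eq:h}), $h_\rho(t)$ is continuous in $\rho$ in trace norm. Hence the sets
\[
U_m=\{\rho:th_\rho(t)<1/m\text{ for some }t>m\},\qquad V_m=\{\rho:th_\rho(t)>m\text{ for some }t>m\}
\]
are open. Let $\tau\in\F_1$ be faithful. The states supported on finitely many eigenvectors of $\tau$ are dense. Each is dominated by a multiple of $\tau$, so its profile vanishes eventually. Thus $U_m$ is dense.

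By Lemma \ref{lem:int}, $h_\omega(2t)>0$ for every $t$. Dividing a maximizer by its operator norm and using (\ref{eq:T}), we get a test $T$ with $\|T\|=1$ and $B_1(T)\le e^{-2t}$. Choose a unit vector $v$ with $\langle v|T|v\rangle\ge1/2$. For any $\rho$ and $0<\theta<1$, the state $(1-\theta)\rho+\theta|v\rangle\langle v|$ has profile at least $\theta/2-e^{-t}$ at $t$. It lies in $V_m$ when $t$ is large, so $V_m$ is dense. Baire's theorem and Theorem \ref{thm:main} finish the proof.
\end{proof}

\subsection{Application to resource theories}

The failure also occurs in a standard resource theory. Let $\mathcal H$ have the basis $|1\rangle,|2\rangle,\dots$, where $|k\rangle$ has energy $k$. Let $\F_n^{\rm sym}$ be the set of states that are invariant under the time evolution generated by the total energy of $n$ systems. These are the free states of the resource theory of asymmetry. The family is admissible, and any thermal state verifies (A5). With finitely many energy levels, the relative entropy of asymmetry of $n$ copies grows at most logarithmically \cite{GMS}, so the Stein exponent is zero.

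\begin{thm}\label{thm:sym}
Let $K$ have a nonincreasing probability mass function $(p_k)_{k\ge1}$, and let $\psi$ be the pure state with vector $|\psi\rangle=\sum_k\sqrt{p_k}\,|k\rangle$. Put $G(t)=\Pr(\ln K>t)$. Then, for $\psi$ against $\F^{\rm sym}$,
\[
\sd(\eps)=\frac{\liminf_{t\to\infty}tG(t)}{\ln(1/\eps)},\qquad
\su(\eps)=\frac{\limsup_{t\to\infty}tG(t)}{\ln(1/\eps)} .
\]
If $\mathbb E\ln K=\infty$, then $D^\infty(\psi\|\F^{\rm sym})=\infty$.
\end{thm}
\begin{proof}
Fix $\theta>0$ and $t>0$. Put $m=\lfloor e^{(1+\theta)t}\rfloor$ and $\pi=\Pr(K>m)=G((1+\theta)t)$. If $\pi>0$, let $v=\pi^{-1/2}\sum_{k>m}\sqrt{p_k}\,|k\rangle$. Then $|\langle v|\psi\rangle|^2=\pi$. Every $\sigma\in\F_1^{\rm sym}$ is diagonal, and monotonicity of $p$ gives $p_{m+1}\le1/(m+1)$. Therefore
\[
\langle v|\sigma|v\rangle\le p_{m+1}/\pi\le e^{-(1+\theta)t}/\pi .
\]
The test $|v\rangle\langle v|$ in (\ref{eq:h}) shows that $h(t)\ge\pi-e^{-\theta t}/\pi$. Using this when $\pi\ge e^{-\theta t/2}$, and $h\ge0$ otherwise, we obtain
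\begin{equation}
h(t)\ge G((1+\theta)t)-e^{-\theta t/2}. \label{eq:hG}
\end{equation}
Theorem \ref{thm:main}, part 1), gives both lower bounds as $\theta\to0$. Since $\int_0^\infty G=\mathbb E\ln K$, the last assertion follows from (\ref{eq:hG}) and Lemma \ref{lem:int}.

For the upper bounds, fix $r>0$ and put $m=\lfloor e^{nr}\rfloor$. Let $\Pi$ be the projection onto total energy at most $nm$. Then
\[
\gamma_n:=\big\|\Pi|\psi\rangle^{\otimes n}\big\|^2\ge\Pr(K\le m)^n=(1-G(nr))^n .
\]
The unit vector $\eta=\gamma_n^{-1/2}\Pi|\psi\rangle^{\otimes n}$ has squared overlap $\gamma_n$ with $|\psi\rangle^{\otimes n}$. It lies in the span of its normalized nonzero components in the eigenspaces of the total energy, and there are at most $nm$ of these. Their uniform mixture $\sigma$ belongs to $\F_n^{\rm sym}$ and satisfies $|\eta\rangle\langle\eta|\le nm\,\sigma$.

Apply Lemma \ref{lem:conv}, viewing vectors as rank-one operators. For fixed $b<\ln(1/\eps)$, it gives
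\[
D_H^\eps(\psi^{\otimes n}\|\F_n^{\rm sym})\le nr+\ln n+O(1)
\]
for all large $n$ with $nG(nr)<b$. Since $G$ is monotone, (\ref{eq:sample}) has an analogue for $G$. The upper bounds now follow as in part 2) of Theorem \ref{thm:main}.
\end{proof}

Each assertion contained in (\ref{eq:gqsl}) can therefore fail. In the first two examples below, $\Pr(K>k)=g(k)$ with $g$ convex and decreasing, so $p$ is nonincreasing. We write $L=\ln(1+x)$. In all three examples $\mathbb E\ln K=\infty$.
\begin{itemize}
\item[(a)] \emph{The strong converse fails.} For $g(x)=c/(c+L)$ with $c>0$, the exponent exists and equals $c/\ln(1/\eps)$. It takes every value in $(0,\infty)$ as $\eps$ varies.

\item[(b)] \emph{The strong converse holds, but the formula fails.} For $g(x)=1/[(1+L)(1+\ln(1+L))]$, the exponent is $0$ for every $\eps$, while $D^\infty=\infty$.

\item[(c)] \emph{The limit does not exist.} Put $a_j=2^{4^j}$ for $j\ge1$. With probability proportional to $a_j^{-1/2}$, let $K$ be uniform on $\{1,\dots,\lceil e^{a_j}\rceil\}$. Then $tG(t)\to\infty$ along $t=a_j/2$, and $tG(t)\to0$ along $t=a_j+1$. Hence $\sd\equiv0$ and $\su\equiv\infty$.
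\end{itemize}

These examples also rule out a second law.

\begin{Def}\label{def:conv}
A state $\rho$ is \emph{convertible} to $\omega$ at rate $r>0$ if there are channels $\Lambda_n$ from $n$ to $m_n=\lceil rn\rceil$ systems, and numbers $\delta_n=o(n)$, with two properties. First, $\|\Lambda_n(\rn)-\omega^{\otimes m_n}\|_1\to0$. Second, for each $\sigma\in\F_n$ there is $\sigma'\in\F_{m_n}$ with $\Lambda_n(\sigma)\le e^{\delta_n}\sigma'$.
\end{Def}

This class of channels contains the asymptotically resource non-generating operations of \cite{BG}. A second law orders all states by one quantity, so that of any two states, at least one is convertible to the other at a positive rate.

\begin{cor}\label{cor:law}
Let $\psi$ be the state of example (a) with $c=1$, and let $\varphi$ be the state of example (c). For $\F^{\rm sym}$, neither state is convertible to the other at any positive rate.
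\end{cor}
\begin{proof}
Suppose that $\rho$ is convertible to $\omega$ at rate $r$. Composing a test on $m_n$ systems with $\Lambda_n$ shows that, for large $n$,
\[
D_H^{1/2}(\rn\|\F_n)\ge D_H^{1/4}(\omega^{\otimes m_n}\|\F_{m_n})-\delta_n .
\]
Divide by $n$. If $(\rho,\omega)=(\varphi,\psi)$, the left side has limit inferior $0$, and the right side tends to $r/\ln4>0$. If $(\rho,\omega)=(\psi,\varphi)$, the left side tends to $1/\ln2$, and the right side has limit superior $\infty$. For the last claim, note that $D_H^{1/4}(\varphi^{\otimes m}\|\F_m)$ is nondecreasing in $m$ by (A3), and that $(m_n)$ has bounded gaps. Both cases are contradictions.
\end{proof}

Some resource theories escape these failures. The condition in the next result is a case of the tensor stability of polar sets used in finite dimensions by Fang, Fawzi and Fawzi \cite{FFF}. It holds whenever $\F_n$ is the closed convex hull of products of states in $\F_1$, as for athermality, coherence and optical nonclassicality.

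\begin{prop}\label{prop:polar}
Let $\F$ be admissible. Suppose that $B_n(W^{\otimes n})\le B_1(W)^n$ for all $n$ and all bounded $W\ge0$. Then the GQSL holds for $(\rho,\F)$ for every state $\rho$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:gao} and Lemma \ref{lem:int}, we may assume that $\sum_jh(j)=\infty$, and must show that $\sd\equiv\infty$. Let $T_j$ be a one-copy maximizer in (\ref{eq:h}) at $t=j$. Put $\kappa_j=e^j/j^2$ and $W=I+\sum_{j=6}^J\kappa_jT_j$. By (\ref{eq:T}), $B_1(W)\le2$. We use the representation
\[
\ln x=\int_0^\infty\phi_u(x)\,\frac{du}{u},\qquad\phi_u(x)=\frac{x}{x+u}-\frac1{1+u}.
\]
Each $\phi_u$ is operator monotone and concave, and $\phi_u(1)=0$. Thus $\phi_u(W)\ge0$ for all $u$. For $6\le j\le J$ and $\kappa_{j-1}\le u\le\kappa_j$, we have $u\ge4$, and so
\[
\phi_u(W)\ge\phi_u(I+\kappa_jT_j)\ge\phi_u(1+\kappa_j)T_j\ge\tfrac3{10}T_j .
\]
Since $\ln(\kappa_j/\kappa_{j-1})\ge1/2$, it follows that $\Tr\rho\ln W\ge\frac3{20}\sum_{j=6}^Jh(j)$.

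Given $r>0$, choose $J$ with $\Tr\rho\ln W>r$. Use as a test the spectral projection of $W^{\otimes n}$ onto $(e^{nr},\infty)$. Its type I error tends to $0$ by the law of large numbers. Its type II error is at most $2^ne^{-nr}$ by Markov's inequality. Hence $\sd\ge r-\ln2$, and $r$ was arbitrary.
\end{proof}

\section{Conclusion}

In infinite dimensions the axioms of Brand\~ao and Plenio do not imply the generalized quantum Stein's lemma. They guarantee it exactly when the one-copy profile is integrable or satisfies $th(t)\to\infty$. In general the worst-case lower and upper exponents are $c_-/\ln(1/\eps)$ and $c_+/\ln(1/\eps)$. Exponents of this form occur in the resource theory of asymmetry, where the second law fails as well. For any family closed under tensor products, the upper exponent is constant or grows at least as $1/(1-\eps)$.

The criterion concerns all extensions of a given one-copy set at once. A particular extension can satisfy the lemma outside (\ref{eq:crit}), as Proposition \ref{prop:polar} shows. We do not decide here whether the family of separable states does so, and we do not treat von Neumann algebras beyond $B(\mathcal H)$.

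\appendices
\section{Proof of Theorem \ref{thm:dich}}\label{app}

Replacing each $\F_n$ by its convex hull preserves (A2) and does not change $B_n$. We may therefore assume that every $\F_n$ is convex.

For two states write $\rho=\sum_ir_i|e_i\rangle\langle e_i|$ with all $r_i>0$, and $\sigma=\sum_js_j|f_j\rangle\langle f_j|$ with $(f_j)$ an orthonormal basis. Put $u_{ji}=\langle f_j|e_i\rangle$. Following Nussbaum and Szko{\l}a \cite{NS}, draw $(i,j)$ with probability $r_i|u_{ji}|^2$ and set
\[
Z(\rho\|\sigma):=\ln(r_i/s_j)\in(-\infty,\infty].
\]
For a tensor product of two pairs of states, $Z$ is distributed as the sum of the two independent variables. The first lemma is a version of Li's direct and converse bounds \cite{Li}.

\begin{lem}\label{lem:spec}
Let $Z=Z(\rho\|\sigma)$. For all real $t$ and all $a>0$,
\begin{align}
\Tr(\rho-e^{t+a}\sigma)_+&\le\Pr(Z>t)+e^{-a}, \label{eq:spec1}\\
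\Pr(Z>t)&\le\Tr(\rho-e^{t-a}\sigma)_++4e^{-a/3}. \label{eq:spec2}
\end{align}
\end{lem}
\begin{proof}
Let $T$ be a test and $T_{ji}=\langle f_j|T|e_i\rangle$, so that $\Tr\rho T=\sum_{i,j}r_i\overline{u_{ji}}\,T_{ji}$. Split the sum according to whether $r_i>e^ts_j$, and apply the Cauchy--Schwarz inequality to each part. Since $T^2\le T$,
\[
\Tr\rho T\le\sqrt{\Pr(Z>t)\Tr\rho T}+\sqrt{e^t\Tr\sigma T}.
\]
Two uses of the inequality between the arithmetic and geometric means give
\[
\Tr\rho T\le\Pr(Z>t)+2\sqrt{e^t\Tr\sigma T}\le\Pr(Z>t)+e^{-a}+e^{t+a}\Tr\sigma T .
\]
This proves (\ref{eq:spec1}).

For (\ref{eq:spec2}), fix an integer $N$ and define the finite-rank operator
\[
X=\sum_{i\le N}\ \sum_{j:\,r_i>e^ts_j}u_{ji}|f_j\rangle\langle e_i| .
\]
Then $\Tr\sigma XX^*\le e^{-t}$. Also $q_N:=\|(I-X)\sqrt\rho\|_2^2$ is the probability that $Z\le t$ or $i>N$. Put $\delta=e^{-a/3}$, and let $T$ be the spectral projection of $XX^*$ onto $(\delta^2,\infty)$. We have $T\le\delta^{-2}XX^*$ and $\|(I-T)X\|\le\delta$. Therefore
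\[
e^{t-a}\Tr\sigma T\le\delta,\qquad
\Tr\rho(I-T)=\|(I-T)\sqrt\rho\|_2^2\le(\delta+\sqrt{q_N})^2\le q_N+3\delta .
\]
Thus $\Tr(\rho-e^{t-a}\sigma)_+\ge1-q_N-4\delta$. Let $N\to\infty$.
\end{proof}

Now fix $\rho$ and $\F$. For $r>0$ put $H(r)=\limsup_nh_n(nr)$. This function is nonincreasing with values in $[0,1]$. Let $Y\in[0,\infty]$ be a random variable with tail
\[
\bar F(x):=\Pr(Y>x)=\lim_{r\downarrow x}H(r),\qquad x\ge0 .
\]

\begin{lem}\label{lem:mix}
There are $\sigma_n\in\F_n$ such that $Z_n=Z(\rn\|\sigma_n)$ satisfies
\[
\limsup_{n\to\infty}\Pr(Z_n>nr)\le\bar F(x)\qquad\text{whenever }0\le x<r .
\]
\end{lem}
\begin{proof}
For $1\le j\le n^2$, choose $\sigma_{n,j}\in\F_n$ with $\Tr(\rn-e^j\sigma_{n,j})_+\le h_n(j)+1/n$. Let $\sigma_n$ be the uniform mixture of these states. Fix $x<r_0<r$ and put $j=\lceil nr_0\rceil$, which is at most $n^2$ for large $n$. Since $n^2\sigma_n\ge\sigma_{n,j}$,
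\[
\Tr(\rn-n^2e^j\sigma_n)_+\le h_n(nr_0)+1/n .
\]
Apply (\ref{eq:spec2}) with $t=nr$ and $a=nr-j-2\ln n$, which tends to infinity. This gives $\limsup_n\Pr(Z_n>nr)\le H(r_0)\le\bar F(x)$.
\end{proof}

Write $U\lst V$ if $\Pr(U>x)\le\Pr(V>x)$ for all $x$.

\begin{lem}\label{lem:dom}
If $Y_1,Y_2$ are independent copies of $Y$, then $Y\lst(Y_1+Y_2)/2$.
\end{lem}
\begin{proof}
Let $V_n=\max(Z_n,0)/n$. Since $[0,\infty]$ is compact, every subsequence of $(V_n)$ has a further subsequence that converges in distribution. If $V$ is such a limit, the portmanteau theorem and Lemma \ref{lem:mix} give $\Pr(V>r)\le\bar F(x)$ for all $r>x$. Letting $r\downarrow x$ shows that $V\lst Y$.

Fix $0\le x<r_0<r_1<r$, and put $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$. By (A2), $\sigma_k\otimes\sigma_l\in\F_n$. Inequality (\ref{eq:spec1}) gives, for large $n$,
\[
h_n(nr)\le\Pr(Z_k+Z_l'>nr_1)+e^{-n(r-r_1)}\le\Pr\Big(\frac{V_k+V_l'}2\ge r_0\Big)+e^{-n(r-r_1)},
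\]
where a prime denotes an independent copy. Pass to a subsequence along which $h_n(nr)\to H(r)$ and both $V_k$ and $V_l'$ converge in distribution. The limits are independent, and each is stochastically at most $Y$. The event on the right corresponds to a closed subset of $[0,\infty]^2$. Hence
\[
H(r)\le\Pr\Big(\frac{Y_1+Y_2}2\ge r_0\Big)\le\Pr\Big(\frac{Y_1+Y_2}2>x\Big).
\]
This holds for every $r>x$. Let $r\downarrow x$.
\end{proof}

The relation in Lemma \ref{lem:dom} was studied by Chen, Embrechts and Wang \cite{CEW} and by Chen and Shneer \cite{CS}. A nonconstant variable that satisfies it is known to have infinite mean. We need a pointwise bound on its tail.

\begin{lem}\label{lem:tail}
Let $Y\in[0,\infty]$ satisfy $Y\lst(Y_1+Y_2)/2$. Then either $Y$ is almost surely a finite constant, or $\liminf_{t\to\infty}t\bar F(t)>0$.
\end{lem}
\begin{proof}
If $Y$ is bounded, the two sides of the relation have the same finite mean, and hence the same law. Comparing variances shows that $Y$ is constant. If $\Pr(Y=\infty)>0$, the second alternative is clear. Assume therefore that $Y$ is finite and unbounded.

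Let $0<u\le t$. If $Y_1+Y_2>2t$, then either one variable exceeds $2t-u$, or one exceeds $t$ and the other exceeds $u$. Thus $\bar F(t)\le2\bar F(2t-u)+2\bar F(u)\bar F(t)$, that is,
\begin{equation}
\bar F(2t-u)\ge\big(\tfrac12-\bar F(u)\big)\bar F(t). \label{eq:double}
\end{equation}

We first derive a crude bound. Choose $u_0\ge1$ with $\frac12-\bar F(u_0)\ge2^{-5/4}$. By (\ref{eq:double}), $\bar F(u_0+2x)\ge2^{-5/4}\bar F(u_0+x)$ for all $x\ge0$. Given $t\ge v\ge2u_0$, iterate this $k$ times from $x=v-u_0\ge v/2$, where $k$ is the least integer with $2^kv/2\ge t$. Since $2^k\le4t/v$,
\begin{equation}
\bar F(t)\ge\Big(\frac v{4t}\Big)^{5/4}\bar F(v). \label{eq:crude}
\end{equation}

Put $w(t)=t\bar F(t)$. For large $t$ let $t'=2t-\sqrt t$, so that $3t/2\le t'\le2t$. There are two cases.
\begin{enumerate}
\item If $\bar F(\sqrt t)>t^{-1/4}$, apply (\ref{eq:crude}) at $t'$ with $v=\sqrt t$. It gives $\bar F(t')\ge8^{-5/4}t^{-7/8}$, so $w(t')\ge1$ for large $t$.
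\item If $\bar F(\sqrt t)\le t^{-1/4}$, apply (\ref{eq:double}) with $u=\sqrt t$. It gives
\[
w(t')\ge(2-t^{-1/2})\big(\tfrac12-t^{-1/4}\big)w(t)\ge(1-3t^{-1/4})w(t).
\]
\end{enumerate}
In both cases $\min\{1,w(t')\}\ge(1-3t^{-1/4})\min\{1,w(t)\}$.

Start from a large $t_0$ and put $t_{k+1}=t_k'$. This sequence grows geometrically, so $\prod_k(1-3t_k^{-1/4})>0$. Also $w(t_0)>0$, because $Y$ is unbounded. Hence $\inf_kw(t_k)>0$. Finally, $w(t)\ge w(t_{k+1})/2$ for $t_k\le t\le t_{k+1}$.
\end{proof}

It remains to return from $Y$ to $\su$. If $h_n(nr)\ge1-\eps$, then (\ref{eq:T}) gives $D_H^\eps(\rn\|\F_n)\ge nr$. If $h_n(nr)<1-\eps$, then by (\ref{eq:h}) every test with $\Tr\rn T\ge1-\eps$ has $e^{nr}B_n(T)\ge1-\eps-h_n(nr)$. Consequently,
\begin{equation}
H(r)>1-\eps\ \Longrightarrow\ \su(\eps)\ge r,\qquad H(r)<1-\eps\ \Longrightarrow\ \su(\eps)\le r. \label{eq:quantile}
\end{equation}

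By Lemmas \ref{lem:dom} and \ref{lem:tail}, one of two cases occurs. In the first, $Y$ equals a finite constant $y$. Then $H(r)=1$ for $0<r<y$ and $H(r)=0$ for $r>y$, so (\ref{eq:quantile}) gives $\su\equiv y$. In the second, there is $c>0$ such that $H(r)\ge\bar F(r)\ge2c/r$ for all large $r$. Taking $r=c/(1-\eps)$ in (\ref{eq:quantile}) gives $\su(\eps)\ge c/(1-\eps)$ for all $\eps$ close to $1$. This proves Theorem \ref{thm:dich}. \hfill$\square$

\end{document}
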